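# A short proof of the Chen–Li–Zhang classification theorem for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Zhang classified the nonnegative entire solutions of $(-\Delta)^{\alpha/2}u=g(u)$ when $g(r)/r^{(n+\alpha)/(n-\alpha)}$ is nonincreasing. We give a short proof that starts from the definition of the operator. One inequality shows that $|x-a|^{(n-\alpha)/2}u(x)$ is either nondecreasing along all rays from $a$ or invariant under an inversion centred at $a$. The formula for $u$ then follows from the identity "second moment = squared mean + variance".

## 1. Introduction

Let $0<\alpha<2$ and $n>\alpha$, and put
$$
\gamma=\frac{n-\alpha}{2},\qquad p=\frac{n+\alpha}{n-\alpha}.
$$
Let $L_\alpha$ be the space of functions on $\mathbb R^n$ with $\int |u(z)|(1+|z|^{n+\alpha})^{-1}dz<\infty$. We study pointwise solutions of
$$
(-\Delta)^{\alpha/2}u(x):=\lim_{\varepsilon\to0}\int_{|x-z|>\varepsilon}\frac{u(x)-u(z)}{|x-z|^{n+\alpha}}\,dz=g(u(x)),\qquad x\in\mathbb R^n. \tag{1}
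$$
The usual positive normalizing constant has been absorbed into $g$.

**Theorem 1.** *Let $g:(0,\infty)\to\mathbb R$ be such that $h(r)=g(r)/r^p$ is nonincreasing, and let $u\in L_\alpha\cap C^{1,1}_{\rm loc}(\mathbb R^n)$ be a positive solution of (1). Then one of the following holds.*

1. *$u$ is a constant $C_0$, and $g(C_0)=0$.*
2. *There are $\beta_1,\beta_2>0$ and $x_0\in\mathbb R^n$ such that*
$$
u(x)=\frac{\beta_1}{(|x-x_0|^2+\beta_2^2)^{\gamma}},
$$
*and $g(r)$ is a positive multiple of $r^p$ on $(0,\max u]$.*

*The same holds for nonnegative solutions if $g$ is also defined at $0$, with $g(0)\ge0$.*

This contains the classification theorem of Chen, Li and Zhang [CLZ, Theorem 2], where $g$ is also assumed nonnegative and locally bounded. The degenerate case $n=1<\alpha$ is settled in Section 5, which also recovers the narrow region principle [CLZ, Theorem 1].

### Earlier proofs

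For $\alpha=2$ and $g(r)=r^p$, the classification without decay assumptions is due to Caffarelli, Gidas and Spruck [CGS]. Li and Zhu [LZhu] gave a proof by moving spheres. Li and Zhang [LZha] treated general $g$, of either sign.

For fractional $\alpha$ and $g(r)=r^p$, there are proofs through the equivalent integral equation [CLO, Li], through the extension problem [JLX], and by direct moving planes [CLL].

For general $g$, the standard proof is the direct method of moving spheres of [CLZ]. It was revisited by Li, Xu, Yang and Zhuo [LXYZ], and it is the method presented in the 2026 survey [CGL]. It compares $u$ with its Kelvin transforms and has these parts:

- a strong maximum principle and a narrow region principle for antisymmetric functions;
- a starting step for small spheres;
- a continuation step at the critical radius;
- the two calculus lemmas of Li and Zhu, which identify $u$.

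One must also control the Kelvin transform near its singular point. In the direct methods this is usually done with an integral representation or a maximum principle in a punctured ball; see [CLL, Appendix] and [CGL, §3.3].

### What is new

Our contribution is the proof. It keeps the idea of reflecting in spheres and makes two simplifications.

**One inequality replaces the maximum principles, the starting step and the continuation step.** We compare the values of $v=|x|^\gamma u$ at inverse points. Since $v\ge0$ and $v(0)=0$, the largest violation of the comparison is attained and depends continuously on the radius, however $u$ behaves at infinity. Inequality (8), applied where the violation is small, produces a sphere of symmetry by compactness. The singular point needs no separate treatment, because a positive zeroth-order term in the equation for $v$ keeps the maximum points away from it.

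**A variance identity replaces the main Li–Zhu lemma.** The usual proof of that lemma expands $u$ at infinity and integrates the resulting differential equations; see [LZhu], and [Li, FL] for extensions. Here one change of variables gives the formula for $u$. It identifies $x_0$ and $\beta_2^2$ as the mean and variance of the probability density proportional to $u^{(n+1)/\gamma}$.

Two computations that we use are known. Lemma 2 is the pointwise form of the ground state representation of Frank, Lieb and Seiringer [FLS], familiar in cylindrical variables from [DPGW]. Identity (6) is the usual folding of the kernel for antisymmetric functions [JW, CLL, CLZ]. We prove both, so the proof of Theorem 1 relies on none of the cited results.

## 2. The equation for $|x|^\gamma u$

On $\mathbb R^n\setminus\{0\}$ put
$$
z^*=\frac{z}{|z|^2},\qquad d\mu(z)=\frac{dz}{|z|^n},\qquad K(x,z)=\left(\frac{|x|\,|z|}{|x-z|^2}\right)^{\frac{n+\alpha}2},
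$$
and define
$$
Av(x)=\lim_{T\to\infty}\int_{\{K(x,\cdot)<T\}}\big(v(x)-v(z)\big)K(x,z)\,d\mu(z).
$$
Both $\mu$ and $K$ are invariant under orthogonal maps, dilations and the inversion $z\mapsto z^*$. For the inversion, use $|x^*-z^*|=|x-z|/(|x||z|)$. Hence $A$ commutes with these maps. Since $p\gamma=\frac{n+\alpha}2=n-\gamma$, we also have
$$
K(x,z)\,d\mu(z)=\frac{|x|^{p\gamma}\,|z|^{-\gamma}}{|x-z|^{n+\alpha}}\,dz. \tag{2}
$$

**Lemma 2.** *There is a constant $H=H(n,\alpha)>0$ with the following property. If $u\in L_\alpha$ is $C^{1,1}$ near $x\neq0$ and $v(z)=|z|^\gamma u(z)$, then*
$$
|x|^{p\gamma}(-\Delta)^{\alpha/2}u(x)=Av(x)+Hv(x). \tag{3}
$$

*Proof.* By (2),
$$
|x|^{p\gamma}\,\frac{u(x)-u(z)}{|x-z|^{n+\alpha}}\,dz=\left[v(x)-v(z)+v(x)\Big(\frac{|z|^\gamma}{|x|^\gamma}-1\Big)\right]K(x,z)\,d\mu(z).
$$
Integrate over $\{K(x,\cdot)<T\}$, where every term is absolutely integrable.

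The omitted set is $\{z:|x-z|^2\le\varepsilon^2|z|/|x|\}$, with $\varepsilon=|x|T^{-1/(n+\alpha)}$. For large $T$ it lies between the balls about $x$ of radii $\varepsilon\pm\varepsilon^2/|x|$. The shell between these balls has volume $O(\varepsilon^{n+1})$, and on it the left integrand is $O(\varepsilon^{1-n-\alpha})$. As $\alpha<2$, the left side tends to $|x|^{p\gamma}(-\Delta)^{\alpha/2}u(x)$.

In the last term on the right, rotate and dilate so that $x$ becomes a fixed unit vector $e$. Then average the integral with its image under $z\mapsto z^*$, which fixes $e$. The coefficient of $v(x)$ becomes
$$
\frac12\int_{\{K(e,\cdot)<T\}}\big(|z|^\gamma+|z|^{-\gamma}-2\big)K(e,z)\,d\mu(z)\ \longrightarrow\ H:=\frac12\int_{\mathbb R^n}\frac{(1-|z|^{-\gamma})^2}{|e-z|^{n+\alpha}}\,dz .
$$
Clearly $H>0$, and $H<\infty$ because $0<2\gamma<n$ and $0<\alpha<2$. ∎

Let $B=\{z:0<|z|<1\}$. For distinct $x,z\in B$ we have $|z|^2|x-z^*|^2=|x-z|^2+(1-|x|^2)(1-|z|^2)$, and therefore
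$$
D(x,z):=K(x,z)-K(x,z^*)>0. \tag{4}
$$
Moreover,
$$
\kappa(x):=\int_{|z|>1}K(x,z)\,d\mu(z)\longrightarrow\infty\qquad\text{as }|x|\uparrow1. \tag{5}
$$
Indeed, let $d=1-|x|\le\frac12$. By (2), the ball of radius $d$ about $(1+d)x/|x|$ contributes at least $c(n,\alpha)d^{-\alpha}$.

Call $w$ *odd* if $w(z^*)=-w(z)$. Suppose that $w$ is odd, that it attains its maximum $m$ over $B$ at $x\in B$, and that $Aw(x)$ exists. The region $|z|>1$ contributes $\int_B(m+w(z))K(x,z^*)\,d\mu(z)$ to $Aw(x)$. Writing $m+w=2m-(m-w)$ gives
$$
Aw(x)=\int_B\big(m-w(z)\big)D(x,z)\,d\mu(z)+2\kappa(x)\,m. \tag{6}
$$

## 3. Monotone or symmetric

**Proposition 3.** *Let $u$ be a positive solution as in Theorem 1, and let $v(y)=|y|^\gamma u(y)$. Then either $v$ is nondecreasing along every ray from $0$, or there is $\lambda>0$ such that $v(y)=v(\lambda^2y/|y|^2)$ for all $y\ne0$.*

*Proof.* For $t\ge0$ consider the odd function
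$$
w_t(z)=v(tz)-v(tz^*).
$$
By Lemma 2, $(A+H)v=h(u)v^p$. The invariance of $A$ then gives, for $t>0$,
$$
(A+H)w_t(z)=h(u(tz))\,v(tz)^p-h(u(tz^*))\,v(tz^*)^p. \tag{7}
$$

**The largest violation.** The function $v$ is continuous and nonnegative on $\mathbb R^n$, with $v(0)=0$. Since $0\le w_t^+(z)\le v(tz)$, the positive part $w_t^+(z)$, extended by $0$ at $z=0$, is continuous in $(t,z)\in[0,\infty)\times\overline B$. Hence
$$
m(t):=\max_{\overline B}w_t^+
$$
is continuous on $[0,\infty)$, and $m(0)=0$.

Suppose $m\equiv0$. Given $0<r<R$ and $|e|=1$, take $t=\sqrt{rR}$ and $z=\sqrt{r/R}\,e$ to get $v(re)\le v(Re)$. This is the first alternative. So assume from now on that $m(\tau)>0$ for some $\tau>0$.

**The inequality.** Put $C=p\sup_{|y|\le\tau}|h(u(y))|\,u(y)^{p-1}$. This is finite because $h$ is monotone and $u$ is positive and continuous. We claim that whenever $0<t\le\tau$, $x\in B$ and $w_t(x)=m(t)$,
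$$
\int_B\big(m(t)-w_t(z)\big)D(x,z)\,d\mu(z)+\big(H+2\kappa(x)\big)\,m(t)\ \le\ C\,|tx|^\alpha\,m(t). \tag{8}
$$
By (6), the left side equals $(A+H)w_t(x)$. Since $v(tx)\ge v(tx^*)$ and $|tx|<|tx^*|$, we have $u(tx)\ge u(tx^*)$, and so $h(u(tx^*))\ge h(u(tx))$. Now (7) and the mean value theorem give
$$
(A+H)w_t(x)\le h(u(tx))\big(v(tx)^p-v(tx^*)^p\big)\le p\,|h(u(tx))|\,v(tx)^{p-1}\,m(t).
$$
As $(p-1)\gamma=\alpha$, this proves (8).

**The limit.** By the intermediate value theorem, there are $t_j\in(0,\tau]$ with $m(t_j)=m(\tau)/j$ for $j=1,2,\dots$. Since $w_{t_j}^+$ vanishes at $0$ and on the unit sphere, there is $x_j\in B$ with $w_{t_j}(x_j)=m(t_j)$. The integral in (8) is nonnegative by (4). Dropping it and dividing by $m(t_j)>0$, we get
$$
H+2\kappa(x_j)\le C\,|t_jx_j|^\alpha\le C\tau^\alpha .
$$
Because $H>0$, both $t_j$ and $|x_j|$ stay away from $0$. By (5), $|x_j|$ stays away from $1$. So a subsequence of $(t_j,x_j)$ converges to some $(\lambda,x)\in(0,\tau]\times B$, and by continuity $w_\lambda(x)=m(\lambda)=0$.

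At $(\lambda,x)$, inequality (8) reads
$$
\int_B\big(-w_\lambda(z)\big)D(x,z)\,d\mu(z)\le0 .
$$
Here $-w_\lambda$ is continuous and nonnegative on $B$, and $D>0$. Thus $w_\lambda=0$ on $B$, and by oddness on all of $\mathbb R^n\setminus\{0\}$. This is the second alternative. ∎

## 4. Proof of Theorem 1

Suppose first that $u\ge0$ vanishes at a point $x$, and $g(0)\geq 0$. Then $0\le g(0)=-\int u(z)|x-z|^{-n-\alpha}dz$, so $u\equiv0$ and $g(0)=0$. We may therefore assume $u>0$.

Equation (1) is invariant under translations. By Proposition 3, every $a\in\mathbb R^n$ has one of the following properties.

**(M)** The function $|y-a|^\gamma u(y)$ is nondecreasing along every ray from $a$.

**(S)** There is $\lambda_a>0$ such that, for all $y\neq a$,
$$
u(y)=\Big(\frac{\lambda_a}{|y-a|}\Big)^{2\gamma}u(y^a),\qquad\text{where } y^a=a+\lambda_a^2\,\frac{y-a}{|y-a|^2}.
$$

**Case 1: (M) holds for every $a$.** Given $x\ne y$ and $s>0$, take $a=x-s(y-x)$. Then $s^\gamma u(x)\le(s+1)^\gamma u(y)$. Letting $s\to\infty$ gives $u(x)\le u(y)$. So $u$ is a constant $C_0$, and $g(C_0)=0$ by (1).

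**Case 2: (S) holds for some $a$.** Letting $|y|\to\infty$ in (S) gives
$$
\ell:=\lim_{|y|\to\infty}|y|^{2\gamma}u(y)=\lambda_a^{2\gamma}\,u(a)\in(0,\infty). \tag{9}
$$
In particular $|y|^\gamma u(y)\to0$, so (M) fails at every centre. Hence (S) and (9) hold for every $a$, with the same $\ell$.

Let $\rho$ be the probability density proportional to $u^{(n+1)/\gamma}$. By (9) this function is $O(|y|^{-2n-2})$ at infinity, so $\rho$ is well defined and has a finite second moment. The map $y\mapsto y^a$ has absolute Jacobian $(\lambda_a/|y-a|)^{2n}$, and (S) says that
$$
|y-a|^2\rho(y)=\lambda_a^2\,\rho(y^a)\Big(\frac{\lambda_a}{|y-a|}\Big)^{2n}.
$$
Integrating in $y$, we obtain
$$
\lambda_a^2=\int|y-a|^2\rho(y)\,dy=|a-x_0|^2+\beta_2^2,
$$
where
$$
x_0=\int y\,\rho(y)\,dy,\qquad \beta_2^2=\int|y-x_0|^2\rho(y)\,dy>0 .
$$
By (9), $u(a)=\ell\,(|a-x_0|^2+\beta_2^2)^{-\gamma}$ for every $a$. This is the required formula, with $\beta_1=\ell$.

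It remains to identify $g$. With the origin placed at $a$ we have $w_{\lambda_a}\equiv0$, so (7) gives $h(u(y))=h(u(y^a))$ for all $y\neq a$. Take $y=x_0$ and let $a\to x_0$ with $a\ne x_0$. Since $\lambda_a\ge\beta_2$, we have $|y^a|\to\infty$, and hence $u(y^a)\to0$. Thus $h(\max u)=h(r)$ for arbitrarily small $r>0$. Being monotone, $h$ is constant on $(0,\max u]$. The constant is positive, because $(-\Delta)^{\alpha/2}u>0$ at the strict global maximum $x_0$. ∎

## 5. Two remarks

Neither remark is used above.

**The narrow region principle.** Identities (3) and (6) also give [CLZ, Theorem 1], in the form proved there as Theorem 2.2. Translate and scale so that the sphere is the unit sphere. Let $\Omega\subset\{1-\delta<|z|<1\}$ be open. Let $\phi\in L_\alpha\cap C^{1,1}_{\rm loc}(\Omega)$ be lower semicontinuous on $\overline\Omega$, with
$$
\phi(z)=-|z|^{-2\gamma}\phi(z^*)\ \ (z\ne0),\qquad \phi\ge0\ \text{ in }B\setminus\Omega,\qquad (-\Delta)^{\alpha/2}\phi+c\,\phi\ge0\ \text{ in }\Omega,
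$$
where $c\ge-M$ for some $M\ge0$. The assertion is that, for small $\delta$, we have $\phi\geq0$ in $\Omega$, and that $\phi=0$ almost everywhere if $\phi$ vanishes at a point of $\Omega$.

Suppose $\phi\le0$ at some point of $\Omega$. Then the odd function $w=-|z|^\gamma\phi$ attains its maximum $m\ge0$ over $B$ at some $x\in\Omega$. By (3) and (6),
$$
\int_B(m-w)\,D(x,\cdot)\,d\mu+\big(H+2\kappa(x)\big)m\le Mm .
$$
By (5), $2\kappa>M$ in $\Omega$ when $\delta$ is small. Hence $m=0$ and $w=0$ almost everywhere, which proves both assertions.

**The case $n=1\le\alpha$.** The hypothesis $n>\alpha$ is implicit in [CLZ]. For $n=\alpha=1$ the exponent $p$ is undefined. For $n=1<\alpha$ and any $g\ge0$, every nonnegative solution is constant, by the following standard argument.

The function $|x-a|^{\alpha-1}$ is a multiple of the fundamental solution, so its fractional Laplacian vanishes for $x\neq a$. For $\varepsilon>0$, the function $u+\varepsilon|x-a|^{\alpha-1}$ attains a global minimum. At a minimum point other than $a$, its fractional Laplacian would be negative, contradicting $g\ge0$. So the minimum is at $a$. Letting $\varepsilon\to0$ gives $u(a)\le u(x)$ for all $a$ and $x$.
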